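\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\let\g=\mathfrak
\newcommand{\0}{{\boldsymbol{0}}}
\newcommand{\1}{{\boldsymbol{1}}}
\newcommand{\ii}{{\boldsymbol{i}}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\VC}{\mathcal V}
\newcommand{\PC}{\mathcal P}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Pfaff}{\operatorname{Pfaff}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\supp}{\operatorname{supp}}
\let\e=\varepsilon
\let\what=\widehat

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]

\title{A short proof of Lavaud's theorem on the superPfaffian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V=V_\0\oplus V_\1$ be an oriented symplectic supervector space. Lavaud
showed that an oscillatory Gaussian integral over $V$ defines a generalized
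function on $\g{spo}(V)$, the \emph{superPfaffian}. It is a harmonic square
root of the inverse Berezinian, and up to sign it is the only square root which
is a boundary value from a certain cone.

We give a short proof of this theorem. Existence and the formulas come from one
ordinary Gaussian integral and dominated convergence. Uniqueness comes from the
reflection principle in one complex variable.

We also prove the wave front form of the uniqueness statement, for the analytic
wave front set. For the smooth wave front set it is false.
\end{abstract}

\maketitle

\section*{Introduction}

The Pfaffian of an antisymmetric matrix is a Gaussian integral in odd
variables, and the inverse square root of the determinant of a positive matrix
is a Gaussian integral in even variables. Let $(V,B)$ be a symplectic
supervector space of dimension $(m,n)$, with $n$ even and $V_\1$ oriented. Both
integrals are special cases of
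\begin{equation}\label{eq:1}
G(X)=\int_V d_V(v)\exp\big(-\tfrac12B(v,Xv)\big),\qquad X\in\g{spo}(V),
\end{equation}
which converges over an open cone $\VC^+$. Given a square root $\ii$ of $-1$,
Lavaud \cite{Lav} defines the superPfaffian on the whole of $\g{spo}(V)$ by
\begin{equation}\label{eq:2}
\Spf(X)=\ii^{\frac{m-n}2}\int_V d_V(v)\exp\big(-\tfrac\ii2B(v,Xv)\big).
\end{equation}
(For odd $n$ both integrals vanish.) His theorem says that \eqref{eq:2} is a
generalized function with the following four properties.

\smallskip
a) Wherever the inverse Berezinian $\Ber^-$ is defined, $\Spf$ is analytic and
$\Spf^2=\Ber^-$.

b) Over $\VC^+$ it equals $G$.

c) It is the boundary value of a function holomorphic on the tube over the cone
$-\VC^+$.

d) Every $SpO(V)$-invariant homogeneous operator with constant coefficients and
positive degree kills it.

\smallskip\noindent
Moreover, $\pm\Spf$ are the only generalized functions satisfying a) and c).
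The precise statements are Theorems \ref{th:main} and \ref{th:unique} below.

\medskip

The only proof we know is Lavaud's; our comparisons refer to its arXiv version.
There a) rests on the change of variables formula for Berezin integrals and on
Fourier inversion over $V$. Property c) rests on a growth estimate and on
H\"ormander's existence theorem for boundary values. Uniqueness rests on the
representation of a distribution with prescribed wave front set as a boundary
value \cite[Theorem 8.4.15]{Hor83}.

None of these tools is needed. We carry out the two integrations in
\eqref{eq:1} in both orders. Integrating first in the even variables gives a
closed formula for $G$. Integrating first in the odd variables leaves ordinary
Fourier--Laplace integrals, for which c) is dominated convergence. Then a) and
b) are read off from the closed formula. For uniqueness we translate a test
function along a line and apply the reflection principle. This shows that the
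support of the difference of two solutions is stable under all translations.

In \cite[Theorem 3.1]{Lav} uniqueness is stated with a condition on the wave
front set in place of c). That condition has to be read with the analytic wave
front set (see the remark in section \ref{sec:WFunique}). We prove this version
by the same one-variable argument. We also prove Lavaud's bound on the wave
front set of $\Spf$, in analytic form. The proof of Theorems \ref{th:main} and
\ref{th:unique} does not use wave front sets.

\medskip

The definition of $\Spf$, the closed formulas, and the idea of deducing d) from
the absence of invariant polynomials on $V$ are Lavaud's. The techniques are
classical. For Gaussian integrals in odd and in mixed variables see
\cite{MQ86,Ner}, and for Laplace transforms on supervector spaces see
\cite{AS}. Reduction to one complex variable is the familiar argument behind
the Reeh--Schlieder theorem \cite{SW}. Unique continuation under a one-sided
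condition on the analytic wave front set is a known consequence of the
microlocal Holmgren theorem \cite[Theorem 8.5.6]{Hor83}, and is used for
instance in \cite{SVW}; we prove directly what we need. We do not address
Lavaud's question whether a) and d) characterize $\Spf$ up to sign and complex
conjugation.

\tableofcontents

\section{Prerequisites}

\subsection{Functions and generalized functions}
We put $\g g=\g{spo}(V)$ and $E=\g g_\0=\g{sp}(V_\0)\oplus\g{so}(V_\1)$. A
smooth, analytic or generalized function on $\g g$ over an open subset of $E$
is an ordinary one with values in $\Lambda(\g g_\1^*)\otimes\CC$. The same goes
for holomorphic functions over open subsets of $E\otimes\CC$. Limits and wave
front sets are taken coefficient by coefficient. The coefficient of $1$ is the
\emph{body}. A smooth function is invertible wherever its body is non zero.

Let $\PC$ be a near superalgebra, that is, a finite dimensional local
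commutative superalgebra with residue field $\R$. A point
$X\in(\g g\otimes\PC)_\0$ is the sum of an element $X_0\in E$ and a nilpotent
term. The value of a smooth function at $X$ is its Taylor expansion at $X_0$,
which is a finite sum. These values determine the function.

We fix a Euclidean norm and a Lebesgue measure on $E$, and identify generalized
functions on $E$ with distributions. The Fourier transform is
$\what\rho(f)=\int_E\rho(X)e^{-\ii f(X)}dX$, and $df$ is the measure on $E^*$
for which $\rho(X)=\int\what\rho(f)e^{\ii f(X)}df$. If $\Gamma\subset E$ is an
open convex cone and $H$ is holomorphic on $E+\ii\Gamma$, we call $u$ the
\emph{boundary value} of $H$ when $H(\cdot+\ii Y)\to u$ as distributions for
$Y\to0$ in $\Gamma$.

\subsection{Coordinates and the Liouville integral}
The form $B$ is even and non degenerate, antisymmetric on $V_\0$ and symmetric
on $V_\1$. Take a symplectic basis of $V_\0$, with Gram matrix $\Omega$, so
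that $\det\Omega=1$. Take an orthonormal basis of $V_\1\otimes\CC$ whose
vectors lie in $V_\1\cup\ii V_\1$. Let $x^1,\dots,x^m,\xi^1,\dots,\xi^n$ be the
dual coordinates. The orientation of $V_\1$ is the choice of the sign of
$\xi^1\cdots\xi^n$. The Liouville integral is
\[
\int_Vd_V(v)=\frac1{(2\pi)^{m/2}}\int_{\R^m}dx\int d_\xi,\qquad
\int d_\xi=\frac{\partial}{\partial\xi^1}\cdots\frac{\partial}{\partial\xi^n}.
\]
Since $\int d_\xi$ extracts one coefficient, it commutes with integration in
$x$.

We write $M^t$ for the transpose of a matrix, with no signs. For an
antisymmetric matrix $D$ with even entries we put
\[
\Pfaff(D)=\int d_\xi\,\exp\big(\tfrac12\xi^tD\xi\big).
\]
This is the classical Pfaffian of $D^t$. It is homogeneous of degree $n/2$ and
its square is $\det D$.

\subsection{The moment map}
For points $v=(x,\xi)$ and $w=(y,\eta)$ of $V$, the rule of signs gives
$B(v,w)=x^t\Omega y-\xi^t\eta$. Hence
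$X=\left(\begin{smallmatrix}A&L\\C&D\end{smallmatrix}\right)$ is a point of
$\g g$ exactly when
\[
S:=\Omega A\ \text{ is symmetric},\qquad D^t=-D,\qquad \Omega L=C^t.
\]
We use the even entries of $S,D$ and the odd entries of $C$ as coordinates on
$\g g$. (Some entries of $C$ and $D$ may be imaginary. This is harmless, since
they only occur polynomially.) In these coordinates
\begin{equation}\label{eq:mu}
\mu(X,v):=-\tfrac12B(v,Xv)=-\tfrac12x^tSx+\xi^tCx+\tfrac12\xi^tD\xi.
\end{equation}

Let $\VC\subset E$ be the open set where $S$ is invertible, and $\VC_{p,q}$ the
part where $S$ has signature $(p,q)$. We put $\VC^+=\VC_{m,0}$ and
$\VC^-=\VC_{0,m}=-\VC^+$. The inverse Berezinian is defined over $\VC$ by
\begin{equation}\label{eq:Ber}
\Ber^-(X)=\frac{\det(D-CA^{-1}L)}{\det A}=\frac{\det(D-CS^{-1}C^t)}{\det S}.
\end{equation}

For $x\in V_\0$ define $\nu(x)\in E^*$ by $\nu(x)(X)=-\frac12x^tSx$. For
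$Y\in\VC^-$ the form $x\mapsto\nu(x)(Y)$ is positive definite. Consequently,
for some $c>0$,
\begin{equation}\label{eq:proper}
|\nu(x)|\geq c|x|^2.
\end{equation}
Thus $\nu(V_\0)$ is a closed cone. It lies in the dual cone
$(\VC^-)^0=\{f\in E^*: f\geq0\text{ on }\VC^-\}$.

\subsection{Analytic wave front set}\label{sec:defWF}
This is used only in sections \ref{sec:WF} and \ref{sec:WFunique}. Let $u$ be a
distribution on $E$, let $K\subset E$ be compact, and let $\Phi\subset E^*$ be
a closed cone. Consider the following condition: there is a bounded sequence
$(u_N)_{N\geq1}$ in $\mathcal E'(E)$, equal to $u$ near $K$, and a constant
$\kappa$ such that
\begin{equation}\label{eq:WFA}
|f|^N|\what{u_N}(f)|\leq \kappa^{N+1}N^N\qquad(f\in\Phi,\ N\geq1).
\end{equation}
Boundedness implies that the $\what{u_N}$ are all bounded by one polynomial.

By definition, $(X,f)\notin WF_A(u)$ if the condition holds for a neighborhood
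$K$ of $X$ and a conic neighborhood $\Phi$ of $f$. The definition is uniform on
compact sets: the condition holds for any $K$ and $\Phi$ such that $WF_A(u)$
does not meet $K\times\Phi$ \cite[Definition 8.4.3 and Lemma 8.4.4]{Hor83}. The
set $WF_A(u)$ contains the smooth wave front set $WF(u)$, and multiplying $u$
by a polynomial does not enlarge it.

\section{SuperPfaffian I: the convergent integral}

On the convex set of complex symmetric matrices with positive definite real
part, $\det(S)^{-1/2}$ denotes the holomorphic branch which is positive for
real $S$.

\begin{theo}\label{th:G}
Over $\VC^++\ii E$ the integral \eqref{eq:1} converges and equals the
holomorphic function
\begin{equation}\label{eq:G}
G(X)=\det(S)^{-1/2}\,\Pfaff(D-CS^{-1}C^t).
\end{equation}
Its restriction to $\VC^+$ is the only analytic function whose value at every
$\PC$-point $X$ over $\VC^+$ is $\int_Vd_V(v)e^{\mu(X,v)}$.
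\end{theo}

For example, let $X=\left(\begin{smallmatrix}0&-c\\c&0\end{smallmatrix}\right)$
with $c>0$. Then $G(X)=1/c$ in dimension $(2,0)$, and $G(X)=c$ in dimension
$(0,2)$.

\begin{proof}
The last two terms of \eqref{eq:mu} are nilpotent, so $e^\mu$ is
$e^{-x^tSx/2}$ times a polynomial. Hence the integral converges and may be
differentiated under the integral sign. The Gaussian formula
\[
\frac1{(2\pi)^{m/2}}\int_{\R^m}e^{-\frac12x^tSx+\ell^tx}dx
=\det(S)^{-1/2}e^{\frac12\ell^tS^{-1}\ell}
\]
holds for $\ell\in\CC^m$. Comparing Taylor coefficients in $\ell$, it also
holds when the $\ell_i$ are even and nilpotent. Take
$\ell_i=\sum_j\xi^jC_{ji}$. Since $\xi$ and $C$ are odd,
$\ell^tS^{-1}\ell=-\xi^tCS^{-1}C^t\xi$. Integration of $e^\mu$ in $x$ therefore
gives
\[
\det(S)^{-1/2}\exp\big(\tfrac12\xi^t(D-CS^{-1}C^t)\xi\big),
\]
and $\int d_\xi$ gives \eqref{eq:G}. The last assertion holds because values at
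$\PC$-points are finite Taylor expansions, which commute with the integral, and
because these values determine a function.
\end{proof}

\section{SuperPfaffian II: the oscillatory integral}

In \eqref{eq:2} it is understood that the integrand is first paired with a
smooth compactly supported density on $\g g$, and that the result is then
integrated over $V$.

\begin{theo}\label{th:main}
This pairing is a rapidly decreasing function on $V$, and \eqref{eq:2} defines
a generalized function $\Spf$ on $\g g$. It has the following properties.
\begin{enumerate}
\item[a)] It is analytic over $\VC$, where $\Spf^2=\Ber^-$. Over $\VC_{p,q}$,
\begin{equation}\label{eq:pq}
\Spf(X)=\ii^q\,\frac{\Pfaff(D-CA^{-1}L)}{\sqrt{|\det A|}}.
\end{equation}
\item[b)] Over $\VC^+$ it equals $G$.
\item[c)] It is the boundary value of the function
$F(Z)=\ii^{\frac{m-n}2}G(\ii Z)$, which is holomorphic over $E+\ii\VC^-$.
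\item[d)] If $\Delta$ is an $SpO(V)$-invariant differential operator on $\g g$
with constant coefficients, homogeneous of degree $k>0$, then $\Delta\Spf=0$.
\end{enumerate}
\end{theo}

\subsection{Existence and boundary value}
We have $e^{\ii\mu(X,v)}=e^{\ii\nu(x)(X)}\cdot P$, where $P$ is a polynomial in
$x,\xi,C,D$. The pairing of this with a test density is a finite sum of terms
$\xi^Ip(x)\what\rho(-\nu(x))$, where $\xi^I$ is a monomial, $p$ is a polynomial
and $\rho\in C_c^\infty(E)$. Since $\what\rho$ is a Schwartz function,
\eqref{eq:proper} shows that these terms and all their derivatives decrease
rapidly. It also shows that
\begin{equation}\label{eq:up}
\langle u_p,\rho\rangle=\int_{\R^m}p(x)\,\what\rho(-\nu(x))\,dx
\end{equation}
defines a distribution $u_p$ on $E$.

Write $\ii^{\frac{m-n}2}(2\pi)^{-\frac m2}\int d_\xi\,P$ as a finite sum
$\sum_\alpha r_\alpha(C,D)\,p_\alpha(x)$ of products of polynomials. Then
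\begin{equation}\label{eq:sum}
\Spf=\sum_\alpha r_\alpha\,u_{p_\alpha},\qquad
F=\sum_\alpha r_\alpha\,U_{p_\alpha},\qquad
U_p(Z)=\int_{\R^m}p(x)e^{\ii\nu(x)(Z)}dx.
\end{equation}
So $\Spf$ is a generalized function. For $Y\in\VC^-$, Fubini's theorem gives
\[
\int_EU_p(X+\ii Y)\rho(X)\,dX
=\int_{\R^m}p(x)\,\what\rho(-\nu(x))\,e^{-\nu(x)(Y)}dx.
\]
Since $\nu(x)(Y)\geq0$, this tends to \eqref{eq:up} as $Y\to0$, by dominated
convergence. Boundary values commute with multiplication by the polynomials
$r_\alpha$. This proves c).

\subsection{Values on $\VC_{p,q}$}
Let $J\in\VC^+$ be the element with $S=1$ and $D=0$. Let $\lambda_j$ be the
eigenvalues of the real symmetric matrix $S$. For $\e>0$, formula \eqref{eq:G}
and the homogeneity of $\Pfaff$ give
\[
F(X-\ii\e J)=\ii^{m/2}\prod_{j=1}^m(\e+\ii\lambda_j)^{-1/2}\,
\Pfaff\big(D-C(S-\ii\e)^{-1}C^t\big),
\]
with principal square roots. As $\e\to0$ this converges locally uniformly over
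$\VC_{p,q}$, and the product tends to $e^{-\ii\pi(p-q)/4}|\det S|^{-1/2}$. Now
$\ii^{m/2}e^{-\ii\pi(p-q)/4}=\ii^q$, so c) gives \eqref{eq:pq}.

The sign of $\det A=\det S$ is $(-1)^q$. Hence the square of \eqref{eq:pq} is
\eqref{eq:Ber}, which proves a). For $q=0$, formula \eqref{eq:pq} is
\eqref{eq:G}, which proves b).

\subsection{Invariant differential operators}
Since $\mu$ is linear in $X$ and quadratic in $v$, we have
$\Delta e^{\ii\mu}=\sigma(v)e^{\ii\mu}$, where $\sigma$ is a homogeneous
polynomial of degree $2k$ on $V$. Since $\mu(gXg^{-1},gv)=\mu(X,v)$ and
$\Delta$ is invariant, $\sigma$ is invariant. We claim that $\sigma$ is
constant, and therefore zero.

Suppose $m>0$. The group $Sp(V_\0)$ is transitive on $V_\0\setminus\{0\}$, so
$\sigma$ does not depend on $x$. Invariance under the odd part of $\g g$ then
reads $\sum_{i,j}C_{ji}\,x^i\,\partial\sigma/\partial\xi^j=0$ for all $C$. Thus
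$\sigma$ does not depend on $\xi$ either. Suppose $m=0$. Then $\sigma$ is
invariant under each reflection $\xi^j\mapsto-\xi^j$, so no $\xi^j$ occurs in
it.

Differentiating under the integral sign gives $\Delta F=0$, and c) gives
$\Delta\Spf=0$. Theorem \ref{th:main} is proved.\qed

\medskip
\emph{Remark.} For $m>0$ only invariance under $\g g$ was used, since
$Sp(V_\0)$ is connected. For $m=0$ and $k\neq n/2$ this is also enough: use
products of two reflections, which lie in $SO(V\otimes\CC)$.

\subsection{Uniqueness}

\begin{theo}\label{th:unique}
Let $\phi$ be a generalized function on $\g g$ such that:
\begin{enumerate}
\item[(i)] over some non empty open subset of $\VC$, $\phi$ is smooth and
$\phi^2=\Ber^-$;
\item[(ii)] $\phi$ is the boundary value of a holomorphic function over
$E+\ii\VC^-$.
\end{enumerate}
Then $\phi=\Spf$ or $\phi=-\Spf$.
\end{theo}

Reversing the orientation changes the sign of $d_V$, and so exchanges the two
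solutions.

\begin{defi}
A function on $\R$ is \emph{one-sided} if every real point is the center of a
closed upper half-disc to which the function extends continuously, and
holomorphically in the interior. A distribution $u$ on $E$ is \emph{one-sided}
if, for all $Y\in\VC^-$ and $\rho\in C_c^\infty(E)$, the smooth function
\begin{equation}\label{eq:g}
g(s)=\langle u,\rho(\cdot-sY)\rangle
\end{equation}
is one-sided.
\end{defi}

The one-sided distributions form a vector space.

\begin{lemme}\label{lem:bv}
The boundary value $u$ of a holomorphic function $H$ on $E+\ii\VC^-$ is
one-sided.
\end{lemme}

\begin{proof}
The function $h(z)=\int_EH(X+zY)\rho(X)dX$ is holomorphic for
$\operatorname{Im}z>0$, and
$h(s+\ii t)=\langle H(\cdot+\ii tY),\rho(\cdot-sY)\rangle$. As $t\to0^+$ and
$s\to s_0$, both the distribution and the test function converge. By the
Banach--Steinhaus theorem, $h(s+\ii t)\to g(s_0)$.
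\end{proof}

\begin{lemme}\label{lem:uc}
A one-sided distribution $u$ which vanishes on a non empty open set is zero.
\end{lemme}

\begin{proof}
Let $g$ be a one-sided function. If $g$ vanishes on a subinterval of the
diameter of one of its half-discs, it vanishes on the whole diameter, by the
Schwarz reflection principle. So the interior of the zero set of $g$ is closed,
and it is either empty or $\R$.

Let $W=E\setminus\supp u$, $Y\in\VC^-$ and $\rho\in C_c^\infty(W)$. The
function \eqref{eq:g} vanishes near $s=0$, hence everywhere. So $u$ vanishes on
$W+sY$ for all real $s$, that is, $W+\R Y=W$. Since $\VC^-$ spans $E$ and $W$
is not empty, $W=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}]
The function $\Spf$ is even, hence central. So $(\phi-\Spf)(\phi+\Spf)=0$ over
the open set in (i). Choose a point of this set where $\Pfaff(D)\neq0$. The two
factors differ by $2\Spf$, whose body is non zero at that point by
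\eqref{eq:pq}. Thus one factor is invertible near the point, and the other
vanishes near it. The coefficients of this second factor are one-sided, by
(ii), c) and Lemma \ref{lem:bv}. By Lemma \ref{lem:uc} they are zero.
\end{proof}

\subsection{Singular support and wave front set}\label{sec:WF}
By \eqref{eq:pq}, the body of $\Spf$ is unbounded near every point outside
$\VC$. So the singular support of $\Spf$ is exactly $E\setminus\VC$.

\begin{prop}\label{prop:WF}
We have $WF(\Spf)\subset WF_A(\Spf)\subset E\times(\nu(V_\0)\setminus\{0\})$.
\end{prop}

\begin{proof}
By \eqref{eq:sum} it suffices to treat $u_p$. Let $\Phi$ be a closed cone
meeting $\nu(V_\0)$ only at $0$. By homogeneity, compactness and
\eqref{eq:proper}, there is $c>0$ with
\[
1+|f-\nu(x)|\geq c\,(1+|f|+|x|^2)\qquad(f\in\Phi,\ x\in V_\0).
\]
We use Ehrenpreis's cutoff functions. Let $\chi\in C_c^\infty(E)$ equal $1$ on
a large ball, and let $\theta\geq0$ be a test function of integral $1$. Let
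$\chi_N$ be the convolution of $\chi$ with $N$ copies of
$N^{\dim E}\theta(N\,\cdot)$. The $\chi_N$ are bounded in $C_c^\infty(E)$, they
equal $1$ near any given compact set if the ball is large enough, and
\[
|\what{\chi_N}(f)|=|\what\chi(f)|\,|\what\theta(f/N)|^N
\leq\kappa_1^{N+1}N^N(1+|f|)^{-N}.
\]
Choose $k$ such that $p(x)(1+|x|^2)^{-k}$ is integrable, and put
$u_N=\chi_{N+k}u_p$. By \eqref{eq:up},
$\what{u_N}(f)=\int p(x)\,\what{\chi_{N+k}}(f-\nu(x))\,dx$. The two
inequalities above now give \eqref{eq:WFA} on $\Phi$.
\end{proof}

\subsection{Uniqueness in terms of the wave front set}\label{sec:WFunique}

\begin{theo}\label{th:WFunique}
Theorem \ref{th:unique} remains true when \textup{(ii)} is replaced by
\begin{enumerate}
\item[(ii$'$)] $WF_A(\phi)\subset E\times(\VC^-)^0$.
\end{enumerate}
\end{theo}

By Proposition \ref{prop:WF}, $\Spf$ satisfies (ii$'$).

\begin{proof}
Hypothesis (ii) served only to show that each coefficient $u$ of $\phi$ is
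one-sided. We deduce this from (ii$'$). Fix $Y\in\VC^-$ and $\rho$. After
translating $\rho$, it suffices to study \eqref{eq:g} near $s=0$.

As $\VC^-$ is open, every non zero $f\in(\VC^-)^0$ has $f(Y)>0$. So there is a
sequence $(u_N)$ as in \eqref{eq:WFA} for $\Phi=\{f:f(Y)\leq0\}$ and
$K=\supp\rho+[-2,2]Y$. For $|s|\leq2$, Fourier inversion gives
$g(s)=g_N^+(s)+g_N^-(s)$, where
\[
g_N^-(z)=\int_\Phi\what{u_N}(f)\,\what\rho(-f)\,e^{\ii zf(Y)}df
\]
and $g_N^+$ is the same integral over $E^*\setminus\Phi$. The function
$g_N^\pm$ is holomorphic for $\pm\operatorname{Im}z>0$, smooth up to the real
axis, and bounded there by a constant $M$ independent of $N$. It is therefore
enough to show that $g_1^-$ is real analytic near $0$.

On $[-2,2]$ we have $g_1^--g_N^-=g_N^+-g_1^+$. By Morera's theorem these two
functions glue to a holomorphic function on the disc $|z|<2$, bounded by $2M$.
Apply Cauchy's inequality to this function, and \eqref{eq:WFA} to $g_N^-$. For
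real $s$ with $|s|<1$ we get
\[
\Big|\frac{d^Ng_1^-}{ds^N}(s)\Big|
\leq2M\,N!+\|\what\rho\|_{L^1}|Y|^N\kappa^{N+1}N^N\leq\kappa_2^{N+1}N!
\qquad(N\geq1).
\]
Hence $g_1^-$ is analytic on $(-1,1)$.
\end{proof}

\emph{Remark.} For $m>0$ one cannot replace $WF_A$ by $WF$ in (ii$'$), even if
(i) is required over all of $\VC^+$. Indeed, let $\psi\neq0$ be a test function
supported in $\VC^-$. Then $\Spf+\psi$ agrees with $\Spf$ over $\VC^+$ and has
the same smooth wave front set, but it is neither $\Spf$ nor $-\Spf$.

\subsection{The purely odd and purely even cases}
If $V=V_\1$, then \eqref{eq:pq} says that $\Spf=\Pfaff$.

If $V=V_\0\neq0$, then \eqref{eq:2} says that $\ii^{-m/2}\Spf$ is the Fourier
transform of the measure $\nu_*(d_V)$. The map $\nu$ is equivariant, and
$Sp(V)$ is transitive on $V\setminus\{0\}$. So $\nu_*(d_V)$ is an invariant
measure on the single coadjoint orbit $\nu(V\setminus\{0\})$. Under the trace
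form this orbit consists of rank one elements, so it is one of the two minimal
nilpotent orbits. Thus $\Spf$ is a constant multiple of the Fourier transform
of that orbit, as in \cite{Lav}.

\begin{thebibliography}{SVW02}

\bibitem[AS14]{AS} A.~Alldridge and Z.~Shaikh.
\newblock Superbosonisation via Riesz superdistributions.
\newblock arXiv:1301.6569.

\bibitem[H{\"o}r83]{Hor83} L.~H{\"o}rmander.
\newblock {\em The Analysis of Linear Partial Differential Operators I}.
\newblock Springer-Verlag, 1983.

\bibitem[Lav06]{Lav} P.~Lavaud.
\newblock Superpfaffian.
\newblock {\em Journal of Lie Theory}, 16:271--296, 2006.
\newblock arXiv:math/0402067.

\bibitem[MQ86]{MQ86} V.~Mathai and D.~Quillen.
\newblock Superconnections, Thom classes, and equivariant differential forms.
\newblock {\em Topology}, 25:85--110, 1986.

\bibitem[Ner07]{Ner} Yu.~A. Neretin.
\newblock Gauss--Berezin integral operators, spinors over orthosymplectic
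supergroups, and Lagrangian super-Grassmannians.
\newblock arXiv:0707.0570.

\bibitem[SVW02]{SVW} A.~Strohmaier, R.~Verch, and M.~Wollenberg.
\newblock Microlocal analysis of quantum fields on curved spacetimes: analytic
wavefront sets and Reeh--Schlieder theorems.
\newblock arXiv:math-ph/0202003.

\bibitem[SW64]{SW} R.~F. Streater and A.~S. Wightman.
\newblock {\em PCT, Spin and Statistics, and All That}.
\newblock Benjamin, 1964.

\end{thebibliography}
\end{document}
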